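\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bfU}{{\bf U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Maslov-zero Lagrangian tori in symplectic tori\\[2mm]
and K3 surfaces: a proof without dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\small
Entov and Verbitsky proved that, for a K\"ahler-type symplectic form on a
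torus or a K3 surface, every Maslov-zero Lagrangian torus has a non-zero
primitive homology class. We give a short proof of their theorem. For tori we
derive it, for all forms at once, from classical theorems of Gromov and
Viterbo. For K3 surfaces we start, as Entov and Verbitsky do, from the special
forms treated by Sheridan and Smith, but we replace Ratner's theory by an
explicit construction of lattice vectors.
\end{abstract}

{\small\tableofcontents}

\section{Main results}

A symplectic form on a manifold $M$ is of {\bf K\"ahler type} if it is a
K\"ahler form for some integrable complex structure on $M$. A Lagrangian
submanifold $L\subset M$ is {\bf Maslov-zero} if the Maslov index vanishes on
$\pi_2(M,L)$. This holds, in particular, when the Maslov class of $L$ vanishes
for some trivialization of the canonical bundle. All Lagrangian tori below are
embedded, and are oriented arbitrarily.

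The purpose of this paper is a new proof of the following result
\cite[Thm.~1.1]{EV}.

\begin{theorem}\label{main}
Let $M$ be the torus $\T^{2n}=\R^{2n}/\Z^{2n}$ or the smooth manifold of a K3
surface (in which case $n=2$), and let $\omega$ be a form of K\"ahler type on
$M$. If $L\subset(M,\omega)$ is a Maslov-zero Lagrangian torus, then
$[L]$ is a non-zero primitive element of $H_n(M;\Z)$.
\end{theorem}

The proof is in Section~\ref{sec-main}.

For the standard form on a torus the theorem is due to Abouzaid and Smith
\cite{AS}. For the ambient-irrational forms on two particular K3 surfaces it
is due to Sheridan and Smith \cite{SS}, who used homological mirror symmetry.
Entov and Verbitsky \cite{EV} reduced the general case to such special forms
by density theorems for orbits of the diffeomorphism group. In the K3 case
their density theorem rests on the theorems of Ratner, Shah and
Borel--Harish-Chandra. Later Smirnov \cite{Sm} showed by Seiberg--Witten
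theory that $[L]\ne0$ modulo $2$ for every symplectic form on a K3 surface.
His result does not exclude divisibility by an odd number.

We now describe the two statements on which our proof is based.

In the torus case we lift $L$ to the covering determined by $\pi_1(L)$ and
displace it by a deck transformation. This idea is taken from \cite{AS} and
goes back to Lalonde and Sikorav \cite{LS}. We observe that the covering is
always symplectomorphic to
\[
W_k:=T^*\T^k\times\C^{n-k}
\]
for some $0\le k\le n$, so that the form does not have to be deformed. The
case $k=n$ is covered by Gromov's non-displaceability theorem. The case $k<n$
is excluded by the next proposition, which we deduce from Viterbo's theorem on
tori in $\C^n$. Fukaya's theorem on displaceable aspherical Lagrangians, which
is used in \cite{EV}, is therefore not needed.

\begin{proposition}\label{subcritical}
If $k<n$, there is no Maslov-zero Lagrangian torus $K\subset W_k$ for which
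$\pi_1(K)\to\pi_1(W_k)$ is surjective.
\end{proposition}

The proof is in Section~\ref{sec-torus}.

In the K3 case we keep the plan of \cite{EV}: deform $\omega$ slightly, with
$L$ remaining Lagrangian, until it becomes diffeomorphic to a Sheridan--Smith
form. The proof in \cite{EV} fixes one such form and shows that its orbit is
dense. We use instead that the Sheridan--Smith classes are dense in an open
cone of a rational subspace. It is then enough to move {\it some} point of
this cone close to the ray of $[\omega]$, and this can be done with an integral
point.

Let $\Lambda$ be the K3 lattice, that is, the even unimodular lattice of
signature $(3,19)$. We write $N_\R=N\otimes\R$ for a lattice $N$, and
$x^\bot\subset\Lambda_\R$ for the orthogonal complement of $x$. A vector $y$
is {\bf positive} if $y^2=(y,y)>0$. A {\bf cone} is a set invariant under
multiplication by positive numbers. The {\bf hyperbolic plane} $\bfU$ is the
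lattice with a basis $e,f$ such that $e^2=f^2=0$ and $(e,f)=1$.

\begin{proposition}\label{cones}
Let $N\subset\Lambda$ be a primitive sublattice of rank at least $2$ which is
orthogonal to a hyperbolic plane in $\Lambda$. Let $x\in\Lambda$ satisfy
$x^2=0$ (we allow $x=0$). Let $\cA\subset N_\R$ and $\cO\subset x^\bot$ be
non-empty cones of positive vectors, open in $N_\R$ and in $x^\bot$
respectively. Then there is an isometry $g$ of $\Lambda$ such that
\[
g(N_\R)\subset x^\bot,\qquad g(\cA)\cap\cO\ne\emptyset .
\]
\end{proposition}

The proof is in Section~\ref{sec-lattices}.

\begin{remark}
Our proof, like the one in \cite{EV}, takes as given the Torelli theorem and
the theorem of Sheridan and Smith on their special forms
(Claims~\ref{torelli} and~\ref{sheridan-smith}). What is simplified is the
passage from these forms to all forms. We neither use nor reprove the density
theorems of \cite{EV}.
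\end{remark}

\section{Lagrangian tori in $W_k$ -- proof of Proposition~\ref{subcritical}}
\label{sec-torus}

We use coordinates $q\in\R^k/\Z^k$, $p\in\R^k$, $w\in\C^{n-k}$ on $W_k$. The
symplectic form is $\sum dp_j\wedge dq_j$ plus the standard form of
$\C^{n-k}$.

\begin{claim}[Viterbo \cite{V}]\label{viterbo}
Every Lagrangian torus in $\C^n$ carries a loop whose Maslov index lies in
$[2,n+1]$.
\end{claim}

\begin{proof}[\bf Proof of Proposition~\ref{subcritical}]
Suppose that $K$ exists. We embed a neighborhood of $K$ in $\C^n$, rotating
the coordinate $w_1$ so that the image of $K$ has zero Maslov class.

The complex coordinates $(p+iq,w)$ trivialize $TW_k$ and so define a Maslov
class $\mu:\pi_1(K)\to\Z$. It is even, because $K$ is orientable. It vanishes
on the loops contractible in $W_k$, because $K$ is Maslov-zero. As
$\pi_1(K)$ surjects onto $\pi_1(W_k)=\Z^k$, there are integers $m_j$ with
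\[
\mu(\gamma)=2\sum_j m_j\gamma_j,\qquad\text{where }\gamma_j:=\int_\gamma dq_j .
\]
Put $c_j:=m_j+1$ and $P_j:=R+p_j+\pi c_j|w_1|^2$. Take $R>0$ so large that
$K$ lies in the domain $D:=\{P_1>0,\dots,P_k>0\}$. Define $F:D\to\C^n$ by
\[
F:=\Big(\sqrt{P_1/\pi}\,e^{2\pi iq_1},\dots,\sqrt{P_k/\pi}\,e^{2\pi iq_k},\
e^{-2\pi i\sum c_jq_j}\,w_1,\ w_2,\dots,w_{n-k}\Big).
\]
It is a diffeomorphism onto $(\C^*)^k\times\C^{n-k}$. If
$w_1=\sqrt{\rho/\pi}\,e^{2\pi i\theta}$, the area form of the $w_1$-plane is
$d\rho\wedge d\theta$. Thus the identity
\[
\sum(dp_j+c_j\,d\rho)\wedge dq_j+d\rho\wedge\Big(d\theta-\sum c_j\,dq_j\Big)
=\sum dp_j\wedge dq_j+d\rho\wedge d\theta
\]
shows that $F$ is symplectic.

The domain $D$ deformation retracts onto the torus $\{p=0,\ w=0\}$. Along
this torus $dF$ is the product of the unitary matrix
\[
\operatorname{diag}\big(e^{2\pi iq_1},\dots,e^{2\pi iq_k},
e^{-2\pi i\sum c_jq_j},1,\dots,1\big)
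\]
and a constant symplectic matrix. Hence, for a loop $\gamma$ in $K$, the loop
$dF|_\gamma$ represents $\sum(1-c_j)\gamma_j$ in $\pi_1(Sp(2n,\R))=\Z$. The
Maslov index of $F\circ\gamma$ on the torus $F(K)\subset\C^n$ is therefore
\[
\mu(\gamma)+2\sum(1-c_j)\gamma_j=0 .
\]
This contradicts Claim~\ref{viterbo}.
\end{proof}

\section{Lattices -- proof of Proposition~\ref{cones}}\label{sec-lattices}

An indefinite even unimodular lattice is determined by its signature
\cite{MH}. In particular,
\[
\Lambda=\bfU_1\oplus\Lambda',\qquad
\Lambda'=\bfU_2\oplus\bfU_3\oplus(-E_8)\oplus(-E_8),
\]
and any given hyperbolic plane in $\Lambda$ can serve as $\bfU_1$. Let
$e_i,f_i$ be the standard basis of $\bfU_i$, and fix a vector $\delta$ with
$\delta^2=-2$ in one of the summands $-E_8$. The following classical fact
applies to both $\Lambda$ and $\Lambda'$.

\begin{claim}[Eichler's criterion, see {\cite[Prop.~3.3(i)]{GHS}}]
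\label{eichler}
In an even unimodular lattice containing $\bfU\oplus\bfU$, any two primitive
vectors with the same square are related by an isometry.
\end{claim}

We extend isometries of $\Lambda'$ to $\Lambda$ by the identity on $\bfU_1$.

\begin{proof}[\bf Proof of Proposition~\ref{cones}]
Choose the decomposition above so that $N\subset\Lambda'$. We will find
vectors with the same square in $\cA$ and in $\cO$, and map one to the other.

\smallskip\noindent
{\sl Step 1: a normal form.}
Since $x^\bot$ is a rational subspace, there is an integral vector $y\in\cO$.
We are free to apply an isometry of $\Lambda$ to the triple $(x,\cO,y)$. If
$x\ne0$, use Claim~\ref{eichler} to move $x$ into $\Z e_1$. If $x=0$, use it
to move $y$ into $\bfU_2$. In both cases we get
\[
y\in e_1^\bot\subset x^\bot .
\]
So $y\in\Z e_1\oplus\Lambda'$, and the $\Lambda'$-component of $y$ is
positive. Applying Claim~\ref{eichler} in $\Lambda'$ and rescaling $y$, we may
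assume that
\[
y=ae_1+e_2+bf_2\in\cO,\qquad a\in\Q,\quad b\in\Z_{>0}.
\]

\smallskip\noindent
{\sl Step 2: vectors of every large even square in $\cO$.}
For $d\in\Z_{>0}$, let $k$ be the least positive integer with $bk^2\ge d$.
Then $0\le bk^2-d<2bk$. Write
\[
bk^2-d=t^2+s,\qquad t:=\big\lfloor\sqrt{bk^2-d}\big\rfloor,\qquad
0\le s\le2t,
\]
and set
\[
v_d:=k(e_2+bf_2)+t\delta+e_3-sf_3\in\Lambda',\qquad c:=\lfloor ka\rfloor .
\]
Then $v_d^2=2(bk^2-t^2-s)=2d$, and $v_d$ is primitive because
$(v_d,f_3)=1$. As $d\to\infty$ we have $k\to\infty$ and $s,t=O(\sqrt k)$, so
$(v_d+ce_1)/k\to y$. These vectors lie in $e_1^\bot\subset x^\bot$. Hence
\begin{equation}\label{inO}
v_d+ce_1\in\cO\quad\text{for all sufficiently large }d .
\end{equation}

\smallskip\noindent
{\sl Step 3: the isometry.}
Take a primitive vector $h_0\in\cA\cap N$ and extend it to a basis
$h_0,h_1,\dots$ of $N$. The vectors $jh_0+h_1$ are primitive, they lie in
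$\cA$ for large $j$, and their squares tend to infinity. So there is a
primitive $h\in\cA\cap\Lambda'$ with $h^2=2d$, where $d$ is large enough for
\eqref{inO} to hold. By Claim~\ref{eichler}, some isometry $\sigma$ of
$\Lambda'$ maps $h$ to $v_d$. Let $\tau$ be the isometry of $\Lambda$ given by
\[
e_3\mapsto e_3+ce_1,\qquad f_1\mapsto f_1-cf_3,
\]
and by the identity on $e_1$, $f_3$, $\bfU_2$ and the summands $-E_8$. Put
$g:=\tau\sigma$. Then $g(h)=v_d+ce_1\in\cO$. Moreover, $g$ fixes $e_1$ and
$N_\R\subset e_1^\bot$, so $g(N_\R)\subset e_1^\bot\subset x^\bot$.
\end{proof}

\section{K\"ahler-type forms on a K3 surface}\label{sec-K3}

In this section $M$ is the smooth manifold of a K3 surface, and $\Lambda$ is
identified with $H^2(M;\Z)$. Every complex structure on $M$ makes it a K3
surface \cite[p.~495, Cor.~3.5]{FM}. The two lemmas below are known (compare
\cite[Prop.~2.1]{To}, \cite[\S3 and Lem.~7.21]{SS}, \cite{EV}). We prove them
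in the form we need.

A {\bf marking} of a K3 surface $X$ is an isometry $H^2(X;\Z)\to\Lambda$. Let
$\cP$ be the manifold of pairs
$([\Omega],\kappa)\in{\mathbb P}(\Lambda\otimes\C)\times\Lambda_\R$ such that
\[
\Omega^2=0,\qquad(\Omega,\bar\Omega)>0,\qquad(\Omega,\kappa)=0,\qquad
\kappa^2>0,
\]
and such that no vector of $\Lambda$ of square $-2$ is orthogonal to both
$\Omega$ and $\kappa$. The last condition removes a locally finite union of
closed submanifolds.

\begin{claim}[Torelli theorem and surjectivity of the period map,
{\cite[Thms.~VIII.12.3, VIII.14.1]{BHPV}}; see also {\cite[\S3.2]{SS}}]
\label{torelli}
There is a smooth family of marked K3 surfaces $X_z$,
$z=([\Omega],\kappa)\in\cP$, such that $H^{2,0}(X_z)=\C\Omega$ and $\kappa$ is
a K\"ahler class on $X_z$. Every marked K3 surface with a chosen K\"ahler class
is isomorphic, with these data, to a member of the family.
\end{claim}

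Choose K\"ahler forms $\eta_z$ on $X_z$, in the class $\kappa$, depending
smoothly on $z$. Locally this is possible by the Kodaira--Spencer stability
theorem \cite{KS}, after correcting the class by a small harmonic
$(1,1)$-form. The local choices are patched by a partition of unity on $\cP$.
By Moser's theorem \cite{Mo}, cohomologous K\"ahler forms for one complex
structure are isotopic. So a K\"ahler structure $(\omega,J)$ on $M$ and a
marking $\varphi$ give the point
\[
z=\big(\varphi(H^{2,0}(M,J)),\varphi[\omega]\big)\in\cP
\]
and a symplectomorphism $(M,\omega)\cong(X_z,\eta_z)$ respecting the markings.

\begin{lemma}\label{unique}
Let $\omega,\omega'$ be K\"ahler-type forms on $M$. If $g[\omega]=[\omega']$
for an isometry $g$ of $\Lambda$, then $f^*\omega=\pm\omega'$ for some
diffeomorphism $f$ of $M$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{unique}]
Let $J,J'$ be complex structures compatible with $\omega,\omega'$. Mark
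$(M,J)$ by $g$ and $(M,J')$ by the identity. We get two points in the fiber of
$\cP\to\Lambda_\R$ over $\kappa:=[\omega']$.

The classes $[\Omega]$ with $\Omega^2=0$, $(\Omega,\bar\Omega)>0$,
$(\Omega,\kappa)=0$ correspond to the oriented positive planes in the space
$\kappa^\bot$ of signature $(2,19)$. They form a complex manifold with two
components, exchanged by complex conjugation. The fiber of $\cP$ is the
complement in this manifold of a locally finite union of complex
hypersurfaces, so it also has two components exchanged by conjugation.

Replacing $(\omega,J,g)$ by $(-\omega,-J,-g)$ conjugates $[\Omega]$ and
preserves $\kappa$. After doing so if necessary, we can join our two points by
a smooth path in the fiber. The class of $\eta_z$ is constant along the path,
and Moser's theorem gives the required diffeomorphism.
\end{proof}

\begin{lemma}\label{persist}
Let $\omega$ be a K\"ahler-type form on $M$, let $L\subset(M,\omega)$ be a
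Maslov-zero Lagrangian torus, and let $x\in\Lambda$ be Poincar\'e dual to
$[L]$. Then there is an open cone $\cO\subset x^\bot$, containing $[\omega]$,
every class of which is represented by a K\"ahler-type form for which $L$ is a
Maslov-zero Lagrangian torus.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{persist}]
Identify $(M,\omega)$ with $(X_z,\eta_z)$, $z=([\Omega],[\omega])$, using the
identity marking. The map $\cP\to\Lambda_\R$ has a local section through $z$:
for $\kappa$ near $[\omega]$, project the oriented plane spanned by
$\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ orthogonally to
$\kappa^\bot$. Trivializing the family over this section, we obtain
K\"ahler-type forms $\omega_\kappa$ on $M$, smooth in $\kappa$, with
$[\omega_\kappa]=\kappa$ and $\omega_{[\omega]}=\omega$.

Now let $\kappa\in x^\bot$ tend to $[\omega]$. The form $\omega_\kappa|_L$ is
exact and tends to $0$. Its coexact primitive $\beta_\kappa$, for a fixed
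metric on $L$, tends to $0$ as well (all limits are in $C^\infty$). Fix a
tubular neighborhood of $L$ with projection $\mathrm{pr}$, and a function
$\lambda$ with compact support in it and equal to $1$ near $L$. The form
\[
\omega'_\kappa:=\omega_\kappa-d(\lambda\,\mathrm{pr}^*\beta_\kappa)
\]
lies in the class $\kappa$, vanishes on $L$, and tends to $\omega$. So, for
$\kappa$ close to $[\omega]$, the segments joining $\omega'_\kappa$ to
$\omega_\kappa$ and to $\omega$ consist of symplectic forms. Moser's theorem,
applied to the first segment, shows that $\omega'_\kappa$ is of K\"ahler type.
Along the second segment $L$ stays Lagrangian, so its Maslov indices do not
change. We take for $\cO$ the set of positive multiples of these classes
$\kappa$.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

We need two more results from the literature, one for each case.

\begin{claim}[Gromov {\cite[\S2.3]{G}}]\label{gromov}
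A closed Lagrangian submanifold $K\subset T^*\T^n$ with
$\pi_2(T^*\T^n,K)=0$ intersects its image under any compactly supported
Hamiltonian diffeomorphism.
\end{claim}

\begin{claim}[Sheridan--Smith {\cite[\S1.2 and Example~3.10]{SS}}]
\label{sheridan-smith}
Let $M$ be the smooth manifold of a K3 surface. There are a primitive
sublattice $N\subset H^2(M;\Z)$ of rank $19$, with orthogonal
lattice\footnote{The arXiv version of \cite{EV} prints three copies of $\bfU$
here, which would give signature $(4,3)$. We use only that there is at least
one.} $\bfU\oplus\langle4\rangle$, and a non-empty open cone
$\cA\subset N_\R$ of positive vectors, with the following property. Every
class in a dense subset of $\cA$ is represented by a K\"ahler-type form
for which all Maslov-zero Lagrangian tori have non-zero primitive homology
classes.
\end{claim}

In the language of \cite{SS}, $M$ is the mirror quartic, a hypersurface in a
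toric threefold $Y$. The space $N_\R$ is the image of $H^2(Y;\R)$. The cone
$\cA$ of {\it ambient} classes is the image of the K\"ahler cone of $Y$, and
so is open in $N_\R$. The forms in the claim are the
{\it ambient-irrational} ones. Their classes are the points of $\cA$ lying on
no rational hyperplane of $N_\R$, and these points are dense in $\cA$.

\begin{proof}[\bf Proof of Theorem~\ref{main} -- the torus case]
A K\"ahler-type form on $\T^{2n}$ is diffeomorphic to a form with constant
coefficients \cite[Prop.~6.1]{EV16}, so we assume that $\omega$ is constant.

Let $Z\subset\Z^{2n}$ be the image of $\pi_1(L)$, and let $z_1,\dots,z_k$ be a
basis of $Z$. Any two elements of $Z$ are the images of the generators of
$\pi_1(\T^2)$ under a map $\T^2\to L$. The value of $\omega$ on these two
elements is the symplectic area of that map, which is zero. Thus $k\le n$, and
$z_1,\dots,z_k$ extend to a symplectic basis of $\R^{2n}$, not necessarily a
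rational one. This basis identifies the covering $\R^{2n}/Z$ of $\T^{2n}$
symplectically with $W_k$, so that $z_j=\partial/\partial q_j$.

The torus $L$ lifts to a Lagrangian torus $K\subset W_k$ which projects
diffeomorphically onto $L$. It is Maslov-zero, and $\pi_1(K)$ surjects onto
$\pi_1(W_k)=Z$. By Proposition~\ref{subcritical}, $k=n$. Hence
$W_k=T^*\T^n$, the map $\pi_1(K)\to Z$ is an isomorphism, and
$\pi_2(T^*\T^n,K)=0$. Also,
\[
[L]=\pm z_1\wedge\dots\wedge z_n\in{\textstyle\bigwedge^n}\Z^{2n}
=H_n(\T^{2n};\Z).
\]
It remains to show that $z_1,\dots,z_n$ extend to a basis of $\Z^{2n}$.

If they do not, there is a vector $v=\sum a_jz_j\in\Z^{2n}\setminus Z$, with
$a_j\in\Q$. Translation by $v$ is a non-trivial deck transformation of
$T^*\T^n\to\T^{2n}$. Since this covering is injective on $K$, the translation
displaces $K$. But it is the time-one map of the Hamiltonian $\sum a_jp_j$,
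whose flow preserves $p$. Cutting off this Hamiltonian for large $|p|$, we get
a contradiction with Claim~\ref{gromov}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main} -- the K3 case]
Let $x$ be Poincar\'e dual to $[L]$. Since $L$ is Lagrangian,
$x^2=-\chi(L)=0$. Take the cone $\cO$ from Lemma~\ref{persist}, and take $N$
and $\cA$ from Claim~\ref{sheridan-smith}. Let $g$ be the isometry given by
Proposition~\ref{cones}.

The set $\cA\cap g^{-1}(\cO)$ is non-empty, and it is open in $N_\R$ because
$g(N_\R)\subset x^\bot$. So it contains the class of a form $\omega_0$ as in
Claim~\ref{sheridan-smith}. By Lemma~\ref{persist}, the class
$g[\omega_0]\in\cO$ is represented by a K\"ahler-type form $\omega'$ for which
$L$ is a Maslov-zero Lagrangian torus. By Lemma~\ref{unique}, there is a
diffeomorphism $f$ with $f^*\omega_0=\pm\omega'$.

Changing the sign of a symplectic form only changes the signs of Maslov
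indices. Therefore $f(L)$ is a Maslov-zero Lagrangian torus in
$(M,\omega_0)$. By the choice of $\omega_0$, the class $f_*[L]$ is non-zero
and primitive, and hence so is $[L]$.
\end{proof}

\end{document}
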